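\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=0.2em,topsep=0.4em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{counterexample}[theorem]{Counterexample}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\Z}{\mathcal Z}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathsf F}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Mon}{\mathbf{Mon}}
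\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\title{\bfseries An embedding theorem for noetherian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Freyd--Mitchell theorem represents every small abelian category by modules. In this paper we prove a counterpart for noetherian forms, the self-dual setting for the homomorphism theorems of non-abelian algebra, with monoids in place of modules. For every noetherian form on a small category there is a functor to monoids under which the clusters are exactly the finitely generated normal submonoids, embeddings become kernels, quotients become cokernels, and the non-null morphisms are exactly the nontrivial homomorphisms. In particular, every small Puppe-exact category, semi-abelian category or dual of a semi-abelian category is equivalent to a full subcategory of the category of monoids, with the same exact sequences. The method also embeds every small pointed homological category in the sense of Grandis fully into monoids, preserving all kernels and cokernels.
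\end{abstract}

\section{Introduction}

Mac Lane's search for a self-dual foundation of the homomorphism theorems \cite{MacLane} has had two outcomes. For commutative structures it led to abelian categories. For groups and other non-commutative structures it led, seventy years later, to the noetherian forms of Goswami and Janelidze \cite{GJ}, in which every object carries a lattice of abstract substructures, called clusters. The first theory comes with a description of its models: by the Freyd--Mitchell theorem \cite{Mitchell}, a small abelian category is a full exact subcategory of a category of modules. Our purpose is to describe the models of the second.

These models are very diverse. They include semi-abelian categories and exact categories in the sense of Puppe and Grandis \cite{GJ}, toposes \cite{JN}, and the duals of all of these. Dayaram, Janelidze and van Niekerk \cite{DJN} recently added topological spaces, small categories and many other examples. They also proved that a category has a noetherian form exactly when it has a \emph{transfer functor} to sets, or equivalently to any nontrivial variety. As they point out, their representation claims neither faithfulness nor recovery of the given form. When the fibres are modular, the form can be recovered from a functor to modular lattices \cite[Proposition~3.16]{DJN}, but that functor, which goes back to Grandis \cite{Grandis1992}, is in general neither full nor faithful.

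We show that the morphisms, the clusters and the exact sequences can all be recovered at once, inside one classical variety. \emph{Every noetherian form on a small category is, up to null morphisms, the form of finitely generated normal submonoids over a full subcategory of the category of monoids in which every homomorphism satisfies the first isomorphism theorem} (Theorem~\ref{thm:main}). Nothing is assumed beyond the noetherian axioms. For pointed forms the proviso about null morphisms disappears and the theorem has a converse, so that it characterizes these forms (Corollary~\ref{cor:characterization}). It also applies to the new examples of \cite{DJN}. For instance, topological spaces of bounded size can be replaced by monoids so that continuous maps become the nontrivial homomorphisms, subspaces become kernels, and continuous surjections become cokernels. Neither groups nor commutative monoids can serve as the target.

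Two earlier lines of work are close to this result. Barr's embedding theorem for regular categories \cite{Barr}, and later non-abelian embedding theorems such as Jacqmin's \cite{Jacqmin}, preserve exactness. They construct elements by repeatedly pulling back quotients, and in a noetherian form such pullbacks need not exist and need not give quotients. On the other side, following Hedrl\'in and Lambek \cite{HL}, Ku\v cera \cite{Kucera} proved that every small category with zero morphisms embeds fully into monoids; see also Koubek and Sichler \cite{KS}. Those theorems prescribe no kernels, cokernels or lattices of substructures. If, conversely, one gives up fullness and faithfulness, it is enough to regard each fibre as a monoid under join (compare \cite[Theorem~3.11]{DJN} and \cite{Afsa}). The difficulty lies in meeting all the requirements together.

The proof has three stages. First we invert the embeddings, and show that quotients keep their universal property against the resulting zigzags. This is where the noetherian axioms enter, and it compensates for the clusters that are not represented by any object. Next we define an element of an object to be a cluster together with an arbitrary labelling of the zigzags leaving it. Such elements lift along quotients because a labelling of a subset always extends, so no pullbacks of quotients are needed. Finally we use the elements to generate a monoid, with relations that leave no unwanted normal submonoids and no unwanted homomorphisms.

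\tableofcontents

\section{Preliminaries}

\paragraph{Conventions.}
Fibres are sets and categories are locally small. Monoid homomorphisms preserve the identity element, and a homomorphism is \emph{trivial} when it is constant. Ideals of a lattice are nonempty, and $\dn U$ is the principal ideal of $U$.

\subsection{Orean and noetherian forms}

We follow the notation of \cite[Section~2]{DJN}. An \emph{orean form} $\F$ on a category $\C$ assigns a bounded lattice $\Lambda_X$ of \emph{clusters} to each object $X$ and, functorially, an adjunction $f_!\dashv f^*$ with $f_!:\Lambda_X\to\Lambda_Y$ to each morphism $f:X\to Y$. Put $\Img f=f_!\top$ and $\Ker f=f^*\bot$. We call $f$ \emph{null} when $\Img f=\bot$.

A morphism $m$ is an \emph{embedding} when every $f$ with the same codomain and $\Img f\le\Img m$ factors uniquely through $m$. Dually, $e$ is a \emph{quotient} when every $f$ with the same domain and $\Ker e\le\Ker f$ factors uniquely through $e$. The form is \emph{noetherian} when:
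\begin{enumerate}[label=\textup{(N\arabic*)}]
\item $f^*f_!S=S\vee\Ker f$ and $f_!f^*S'=S'\wedge\Img f$ for all $f$, $S$ and $S'$;
\item every $f$ is a quotient with kernel $\Ker f$ followed by an embedding with image $\Img f$;
\item a join of two kernels is a kernel, and a meet of two images is an image.
\end{enumerate}
The consequences that we need are proved in \cite[Lemmas~2.1--2.3]{DJN}.

\begin{lemma}\label{lem:basic}
Let $\F$ be a noetherian form on a category $\C$.
\begin{enumerate}
\item Quotients and embeddings form a proper orthogonal factorization system. A morphism $f$ is an embedding exactly when $\Ker f=\bot$, and a quotient exactly when $\Img f=\top$.
\item For an embedding $m:A\to X$, the map $m_!$ is an order isomorphism $\Lambda_A\to\dn\Img m$ with inverse $m^*$.
\item Two embeddings with a common codomain have a pullback. It consists of embeddings, and the image of its diagonal is the meet of their images. Dually, two quotients with a common domain have a pushout consisting of quotients, and the kernel of its diagonal is the join of their kernels.
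\end{enumerate}
\end{lemma}

We call a noetherian form \emph{pointed} when $\C$ has a zero object whose fibre has one element. Then $0\to Y$ is an embedding with image $\bot$, so the null morphisms are precisely the zero morphisms. The subobject forms of Puppe-exact and of semi-abelian categories are pointed noetherian forms, and so are their duals \cite{GJ,JN}.

\subsection{Normal submonoids}

A submonoid is \emph{normal} when it is the kernel $h^{-1}(1)$ of a homomorphism $h$; see \cite{MS}. Inclusions of normal submonoids are, up to isomorphism, the normal monomorphisms of $\Mon$. The \emph{cokernel} of a submonoid $N$ is the universal homomorphism sending $N$ to $1$, and such homomorphisms are the normal epimorphisms.

Normal submonoids constitute an orean form on $\Mon$, in which inverse images are preimages and direct images are normal closures of images. A normal submonoid is \emph{finitely generated} when it is the normal closure of a finite set. A \emph{face} is a submonoid that contains $u$ and $v$ whenever it contains $uv$. Faces are the kernels of homomorphisms to the multiplicative monoid $\{1,0\}$, and so are normal.

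\section{Zigzags and tight morphisms}

\subsection{The category of zigzags}

Let $\F$ be an orean form on a small category $\C$. A class $\M$ of embeddings is \emph{admissible} when $m_!$ is an order isomorphism onto $\dn\Img m$ for every $m\in\M$. For a noetherian form we always take the class of all embeddings.

Let $\D$ be the category whose objects are the pairs $(X,U)$ with $U\in\Lambda_X$, and whose arrows $(X,U)\to(Y,W)$ are the morphisms $f:X\to Y$ with $f_!U=W$. Let $\Sigma$ consist of the arrows given by morphisms in $\M$. The category of \emph{zigzags} is the category of fractions \cite{GZ}
\[
 \Z=\D[\Sigma^{-1}].
\]
It is small, and each of its arrows is a composite of arrows of $\D$ and inverses of arrows of $\Sigma$. A functor on $\D$ that inverts $\Sigma$ extends uniquely to $\Z$, and a natural transformation between two such functors remains natural on $\Z$.

For example, $(X,U)\mapsto\dn U$ is such a functor. Hence a zigzag $\zeta:(X,U)\to(Y,W)$ transports each cluster $S\le U$ to a cluster $\zeta S\le W$. This transport preserves finite joins, including $\bot$, and $\zeta U=W$.

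\begin{lemma}\label{lem:top}
Let $\F$ be an orean form on a small category, with an admissible class $\M$. The morphisms $f:X\to Y$ with $\Img f=W$ correspond bijectively to the zigzags $(X,\top)\to(Y,W)$.
\end{lemma}
\begin{proof}
The functor $R=\D((X,\top),-)$ inverts each $m\in\Sigma$, by the universal property of $m$ and the injectivity of $m_!$. It therefore extends to $\Z$. The canonical map $R\to\Z((X,\top),-)$ is natural on $\Z$, so $\zeta\mapsto R(\zeta)(1_X)$ is its inverse.
\end{proof}

\begin{definition}\label{def:tight}
A morphism $e:X\to Q$ with kernel $K$ is \emph{tight} when:
\begin{enumerate}
\item $e_!e^*=\id$, and $e^*e_!S=S\vee K$ for all $S\in\Lambda_X$;
\item for every $U\ge K$, each zigzag $\zeta$ out of $(X,U)$ with $\zeta K=\bot$ equals $\xi e$ for a unique zigzag $\xi$ out of $(Q,e_!U)$.
\end{enumerate}
\end{definition}

Every composite $\xi e$ sends $K$ to $\bot$. Thus (ii) implies that $\xi\mapsto\xi e$ is injective.

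\subsection{Quotients of a noetherian form are tight}

The next proof moves a quotient along a zigzag by factorizations, pushouts and pullbacks, in the manner of the pyramid construction of \cite[Section~3]{GJ}. We must also show that the outcome depends only on the arrow of $\Z$.

\begin{proposition}\label{prop:tight}
In a noetherian form on a small category, every quotient is tight.
\end{proposition}
\begin{proof}
Condition (i) follows from (N1). For (ii), fix a quotient $q:X_0\to Q$ with kernel $K$ and a cluster $U_0\ge K$, and put $z=(Q,q_!U_0)$.

A \emph{chart} over an object $(X,U)$ of $\D$ is a triple $t=(m,e,\xi)$, where $m:A\to X$ is an embedding with $U\le\Img m$, where $e:A\to B$ is a quotient with $\Ker e\le m^*U$, and where $\xi:z\to(B,e_!m^*U)$ is a zigzag. Put $\Ker t=m_!\Ker e$. Let $f:(X,U)\to(Y,W)$ be an arrow of $\D$ and $t'=(m',e',\xi')$ a chart over $(Y,W)$. Write $t\to_f t'$ when $\Ker t'=f_!\Ker t$ and there are morphisms $a,b$ with
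\begin{equation}\label{eq:chart}
 m'a=fm,\qquad e'a=be,\qquad \xi'=b\xi.
\end{equation}
The first equation gives $a_!m^*U=m'^*W$, so $a$ and $b$ are arrows of $\D$ and the third equation makes sense. If $t\to_f t'$ and $t'\to_g t''$, then $t\to_{gf}t''$.

\emph{Pushing a chart forward.}
Given $t$ and $f$, factor $fm=m_1a_1$ with $a_1$ a quotient and $m_1$ an embedding, and form the pushout $e_1a_1=b_1e$ of $a_1$ and $e$. Then
\[
 \Ker e_1=(a_1)_!\Ker(e_1a_1)=(a_1)_!(\Ker a_1\vee\Ker e)=(a_1)_!\Ker e.
\]
Hence $f_\sharp t=(m_1,e_1,b_1\xi)$ is a chart over $(Y,W)$, and $t\to_f f_\sharp t$. Moreover,
\begin{equation}\label{eq:push}
 t\to_f t'\quad\Longrightarrow\quad f_\sharp t\to_1 t'.
\end{equation}
Indeed, given \eqref{eq:chart}, orthogonality yields $c$ with $m'c=m_1$ and $ca_1=a$. The pushout then yields $d$ with $de_1=e'c$ and $db_1=b$, and $c,d$ witness the conclusion.

\emph{Restricting a chart.}
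Let $n:(X,U)\to(Y,W)$ lie in $\Sigma$, and let $t'$ be a chart over $(Y,W)$. Form the pullback $nm=m'a$ of $n$ and $m'$, and factor $e'a=be$ with $e$ a quotient and $b$ an embedding. Since $W\le\Img n\wedge\Img m'$, we have $U\le\Img m$ and $\Ker e'\le m'^*W\le\Img a$. Therefore
\[
 a_!\Ker e=a_!a^*\Ker e'=\Ker e'\le m'^*W=a_!m^*U.
\]
As $b$ is invertible in $\Z$, we obtain a chart $n^\sharp t'=(m,e,b^{-1}\xi')$ over $(X,U)$, with $n^\sharp t'\to_n t'$. Moreover,
\begin{equation}\label{eq:restrict}
 t_2\to_n t'\quad\Longrightarrow\quad t_2\to_1 n^\sharp t'.
\end{equation}
To see this, let $t_2=(m_2,e_2,\xi_2)$ and let $a_2,b_2$ witness the premise. The pullback yields $c$ with $mc=m_2$ and $ac=a_2$. Then $bec=b_2e_2$, so orthogonality yields $d$ with $de_2=ec$ and $bd=b_2$. It follows that $d\xi_2=b^{-1}\xi'$. The two charts have the same kernel because $n_!$ is injective.

\emph{Uniqueness of the factorization.}
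Let $H(X,U)$ be the set of charts over $(X,U)$ modulo the equivalence relation generated by $\to_1$. By \eqref{eq:push} and composition of the relations, $H(f)[t]=[f_\sharp t]$ is well defined, and equals $[t']$ whenever $t\to_f t'$. So $H$ is a functor on $\D$. In the same way, \eqref{eq:restrict} shows that $n^\sharp$ respects equivalence and induces an inverse of $H(n)$. Thus $H$ extends to $\Z$.

The map $j:\Z(z,-)\to H$ given by $j(\xi)=[1,1,\xi]$ is natural on $\D$, and hence on $\Z$. It is injective. Indeed, equivalent charts have equal kernels; if $(m,e,\xi)$ has kernel $\bot$, then $e$ is invertible; and for such charts $me^{-1}\xi$ is invariant under $\to_1$, by \eqref{eq:chart}.

The chart $t_0=(1,q,1_z)$ over $(X_0,U_0)$ satisfies $t_0\to_q(1,1,1_z)$. Hence $H(\xi q)[t_0]=j(\xi)$ for every zigzag $\xi$ out of $z$, and so $\xi q$ determines $\xi$.

\emph{Existence of the factorization.}
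We claim that for every zigzag $\zeta$ out of $(X_0,U_0)$ there is a chart $t=(m,e,\xi)$ over its codomain with
\[
 \Ker t=\zeta K,\qquad em^{-1}\zeta=\xi q.
\]
For the identity, take $t_0$. Equations \eqref{eq:chart} give $e'm'^{-1}f=bem^{-1}$ in $\Z$. Hence, if $t$ serves for $\zeta$, then $f_\sharp t$ serves for $f\zeta$. Likewise $n^\sharp t$ serves for $n^{-1}\zeta$, since in that case $b$ is invertible in $\Z$. The claim follows by induction. If $\zeta K=\bot$, then $e$ is invertible and $\zeta=(me^{-1}\xi)q$.
\end{proof}

\section{The monoid representation}

Throughout Sections~\ref{sec:elements}--\ref{sec:full} we fix an orean form $\F$ on a small category $\C$ and an admissible class $\M$. We first construct a set-valued functor $P$, and then a monoid generated by countably many copies of each set $PX$.

\subsection{Elements and their supports}\label{sec:elements}

Choose an infinite cardinal $\kappa$ bounding the numbers of arrows of $\C$ and of $\Z$, and a set $V$ of cardinality $2^\kappa$. Let $O(X,U)$ be the set of zigzags $\zeta$ out of $(X,U)$ with $\zeta U\ne\bot$. Define $P:\C\to\Set$ by
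\[
 PX=\{(U,\varphi):U\in\Lambda_X,\ \varphi:O(X,U)\to V\},\qquad
 Pf(U,\varphi)=\bigl(f_!U,\ \xi\mapsto\varphi(\xi f)\bigr).
\]
We abbreviate $Pf(x)$ to $fx$. The \emph{support} of $x=(U,\varphi)$ is $s(x)=U$. Every cluster is a support. Since $O(X,\bot)$ is empty, exactly one element has support $\bot$, and we denote it by $0$. For $x=(U,\varphi)\ne0$ put $\varepsilon(x)=\varphi(1_{(X,U)})$.

\begin{lemma}\label{lem:elements}
The functor $P$ has the following properties.
\begin{enumerate}
\item For $m:A\to X$ in $\M$, the map $Pm$ is a bijection onto $\{x\in PX:s(x)\le\Img m\}$.
\item Zigzags $\zeta$ out of $(X,U)$ act functorially on the elements of support at most $U$, with $s(\zeta x)=\zeta s(x)$. If $x=(U,\varphi)$ and $\zeta\in O(X,U)$, then $\varepsilon(\zeta x)=\varphi(\zeta)$.
\item For a tight $e:X\to Q$ and $y\in PQ$, there is $x\in PX$ with $ex=y$ and $s(x)=e^*s(y)$.
\end{enumerate}
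\end{lemma}
\begin{proof}
Assertion (i) holds because $m_!$ is a bijection onto $\dn\Img m$ and each $m:(A,U)\to(X,m_!U)$ is invertible in $\Z$. Consequently the functor $(X,U)\mapsto\{x:s(x)\le U\}$ inverts $\Sigma$ and extends to $\Z$, and $s$ remains natural. The formula $\zeta(U,\varphi)=(\zeta U,\ \xi\mapsto\varphi(\xi\zeta))$ holds for arrows of $\D$, hence for their inverses and composites. Evaluation at the identity completes (ii).

For (iii), let $y=(W,\psi)$ and $U=e^*W$. Then $U\ge\Ker e$ and $e_!U=W$, and $\xi\mapsto\xi e$ is an injection $O(Q,W)\to O(X,U)$. Extend $\psi$ along it.
\end{proof}

\subsection{Three natural operations}

Any function $\alpha:\coprod_Y(PY)^n\to V$ defines an $n$-ary operation on each $PX$, by
\[
 \widehat\alpha(x_1,\dots,x_n)=\bigl(U,\ \zeta\mapsto\alpha(\zeta x_1,\dots,\zeta x_n)\bigr),
 \qquad U=s(x_1)\vee\dots\vee s(x_n).
\]
Every $Pf$ preserves this operation, since $f_!$ preserves joins. If the $x_i$ are not all $0$, then $\varepsilon(\widehat\alpha(x_1,\dots,x_n))=\alpha(x_1,\dots,x_n)$.

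Fix distinct $v_0,v_1\in V$. Our first operation is $x+y=\widehat\alpha(x,y)$, where $\alpha(x,y)=\varepsilon(x)$ if $x\ne0$ and $y=0$, and $\alpha(x,y)=v_0$ otherwise.

\begin{lemma}\label{lem:plus}
Let $x,y,k\in PX$. Then:
\begin{enumerate}
\item $x+0=x$;
\item $x+k=0+k$ whenever $s(x)\le s(k)$;
\item $x+k=y+k$ whenever $ex=ey$ for a tight morphism $e$ with $\Ker e=s(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (i) follows from Lemma~\ref{lem:elements}(ii). In (ii), both sides have support $s(k)$ and constant value $v_0$. In (iii), both sides have support $U=e^*s(ex)$. Let $\zeta\in O(X,U)$. If $\zeta k\ne0$, both sides take the value $v_0$ at $\zeta$. Otherwise $\zeta$ factors through $e$, so $\zeta x=\zeta y$ and the values again agree.
\end{proof}

The other two operations encode the morphisms of $\C$. As is customary in the theory of full embeddings, we use the theorem of Vop\v enka, Pultr and Hedrl\'in \cite{VPH}: every set carries a binary relation that is preserved by no self-map except the identity. Choose such a relation $R$ on $V$. Every $v\in V$ occurs in some pair of $R$, since otherwise it could be moved.

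The set $\coprod_XPX$ has at most $\kappa\cdot(2^\kappa)^\kappa=2^\kappa$ elements. So we may assign distinct codes $\code t,\code f\in V$ to its elements $t$ and to the morphisms $f$ of $\C$. By Lemma~\ref{lem:top}, $O(X,\top)$ is the set of non-null morphisms out of $X$. Let $g_X=(\top,\ f\mapsto\code f)$, and let $c_v(U)$ be the element with support $U$ and constant value $v$. For $t\in PX$ and $(v,w)\in R$ put
\[
 \mathbf x(t,v,w)=\bigl(g_X,\ t,\ c_{\code t}(\top),\ c_v(\top),\ c_w(\top)\bigr)\in(PX)^5.
\]
Let $\Gamma\subseteq\coprod_Y(PY)^5$ consist of the images of all these tuples under all non-null morphisms. Let $\gamma$ be the operation defined by the function equal to $v_1$ on $\Gamma$ and to $v_0$ elsewhere. Let $\tau$ be the $5$-ary operation defined by the constant function $v_1$.

\begin{proposition}\label{prop:Pfull}
Let $\eta:PX\to PY$ be a function that preserves $0$, $\gamma$ and $\tau$, and is not constant. Then $\eta=Pf$ for a unique morphism $f:X\to Y$, and $f$ is non-null.
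\end{proposition}
\begin{proof}
By the description of $O(X,\top)$, the operations $\gamma$ and $\tau$ agree on each $\mathbf x(t,v,w)$ with $t\in PX$. They therefore agree on its image under $\eta$. Applying $\varepsilon$, we see that this image is either the zero tuple or a member of $\Gamma$. Members of $\Gamma$ have nonzero first coordinate. Choosing $t$ with $\eta t\ne0$ thus gives $\eta g_X\ne0$, and so all the images lie in $\Gamma$:
\[
 \eta\,\mathbf x(t,v,w)=\bigl(fg_{X'},\ ft',\ c_{\code{t'}}(\Img f),\ c_{v'}(\Img f),\ c_{w'}(\Img f)\bigr)
\]
for some non-null $f:X'\to Y$, some $t'\in PX'$ and some $(v',w')\in R$.

Since $\code f=\varepsilon(\eta g_X)$, the morphism $f$ does not depend on $t,v,w$. The last two coordinates show that $\eta c_v(\top)=c_{\sigma(v)}(\Img f)$ for a map $\sigma:V\to V$ preserving $R$. Hence $\sigma$ is the identity. The third coordinate now gives $\code{t'}=\code t$, so $X'=X$ and $t'=t$. The second gives $\eta t=ft$. Finally, any $f$ with $\eta=Pf$ is non-null and satisfies $\code f=\varepsilon(\eta g_X)$, which proves uniqueness.
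\end{proof}

\subsection{The presentation and its reduced words}

We define finite sets of \emph{indices} $I_0\subseteq I_1\subseteq\cdots$, starting from $I_0=\{a,b_1,\dots,b_5\}$. The \emph{names of level $n$} are the symbols
\[
 (\mathrm A,i,n)\ \ (i\ne a),\qquad(\mathrm B,i,n),\qquad(\mathrm C,\omega,n),\qquad(\mathrm D,i,j,n),
\]
where $i,j\in I_n$ and $\omega\in\{\gamma,\tau\}$. The set $I_{n+1}$ consists of $I_n$ and two new indices $\ell_p,r_p$ for each name $p$ of level $n$. Put $I=\bigcup_nI_n$. Choose pairwise disjoint infinite subsets $E_i$ of $\{1!,2!,3!,\dots\}$, one for each $i\in I\setminus\{a\}$.

A \emph{letter} over $X$ is a pair $[x,i]$ with \emph{label} $x\in PX\setminus\{0\}$ and index $i\in I$. We let $[0,i]$ denote the empty word. For each $k\in PX\setminus\{0\}$ and each name $p$, write $\ell=[k,\ell_p]$ and $r=[k,r_p]$, and take the following rules according to the type of $p$:
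\[
\begin{array}{lrcll}
(\mathrm A,i,n):&\ell\,([k,a][k,i])^{\nu}\,r&\to&[k,a]^6&(\nu\in E_i),\\[4pt]
(\mathrm B,i,n):&\ell\,[x,i]\,r&\to&[k,a]^3\,[x+k,i]\,[k,a]^3&(x\in PX),\\[4pt]
(\mathrm C,\omega,n):&\ell\,[x_1,b_1]\cdots[x_5,b_5]\,r&\to&[k,a]^6&(\omega(x_1,\dots,x_5)=k),\\[4pt]
(\mathrm D,i,j,n):&\ell\,u\,r&\to&[k,i]^3\,u\,[k,i]^3&(s(u)\ge s(k)),\\[2pt]
&\ell\,r&\to&[k,i]^3\,[k,j]\,[k,i]^3.&
\end{array}
\]
Here $x$ and the $x_i$ may be $0$. The word $u$ ranges over words whose indices all lie in $I_n$, and the support $s(u)$ of a word is the join of the supports of its labels; in particular $u$ is nonempty. Let $TX$ be the monoid generated by the letters over $X$, with the two sides of every rule identified.

Rules (A) will force homomorphisms to respect letters, and rules (C) will force them to respect $\gamma$ and $\tau$. Rules (B) will produce the cokernels. Together with (D), they will also determine the normal submonoids.

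The two sides of each rule have the same support. Hence support is a surjective homomorphism
\[
 s:TX\to(\Lambda_X,\vee,\bot),\qquad\text{with }s^{-1}(\bot)=\{1\}.
\]

\begin{lemma}\label{lem:functor}
The assignments $Tf[x,i]=[fx,i]$ define a functor $T:\C\to\Mon$, and $s\circ Tf=f_!\circ s$.
\end{lemma}
\begin{proof}
Consider a rule with parameter $k$. If $fk\ne0$, its image is a rule with the same name, because $Pf$ preserves the operations and $f_!$ preserves joins. If $fk=0$, its two sides become the same word. For (B) this uses $fx+0=fx$, and for (C) it uses $s(x_i)\le s(k)$.
\end{proof}

A \emph{redex} is an occurrence of the left side of a rule in a word. Its first and last letters are its \emph{brackets}, and the rest is its \emph{interior}. A word without redexes is \emph{reduced}. For a name of level $n$, the indices of the brackets lie in $I_{n+1}\setminus I_n$, whereas those of the interior and of the right side lie in $I_n$. We use Newman's lemma \cite{Newman}, by which a terminating, locally confluent rewriting system has exactly one reduced word in each equivalence class.

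\begin{lemma}\label{lem:reduced}
Every element of $TX$ is represented by a unique reduced word $z$. Any sequence of rewriting steps starting from a word that represents it has at most $|z|$ steps, and can be continued to $z$.
\end{lemma}
\begin{proof}
A step of level $n$ removes two letters with indices in $I_{n+1}\setminus I_n$ and otherwise changes only letters with indices in $I_n$. The numbers of letters of each level, read from the highest level downwards, therefore decrease lexicographically. So rewriting terminates.

The left side of a rule determines its right side. Two overlapping redexes of the same level $n$ coincide, since each runs from an opening bracket to the next letter with index outside $I_n$, which is a closing bracket. If their levels differ, the one of lower level contains neither bracket of the other, and so lies in its interior. Interiors of types (A), (B) and (C) contain no redex, as they never involve two different bracket indices. Hence the outer redex is $\ell ur$, of type (D). The inner step $u\to u'$ preserves the support and keeps the indices in $I_n$, so both results rewrite to $[k,i]^3u'[k,i]^3$. Steps at disjoint redexes commute. This proves local confluence.

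Call two adjacent equal letters a \emph{repetition}. A step creates at least four repetitions, in the two cubes on its right side. It destroys at most two, at the outer ends of the redex. Indeed, the brackets differ from each other and from all interior letters, and an interior is either retained or free of repetitions. The number of repetitions therefore increases at every step, and at the end it is at most $|z|$.
\end{proof}

\subsection{Clusters, kernels and cokernels}

For $S\in\Lambda_X$ put $N_S=\{u\in TX:s(u)\le S\}$.

\begin{proposition}[Recovering the form]\label{prop:normal}
The normal submonoids of $TX$ are exactly the sets $s^{-1}(J)$, for ideals $J$ of $\Lambda_X$, and all of them are faces. The map $S\mapsto N_S$ is an order isomorphism from $\Lambda_X$ onto the finitely generated normal submonoids. It commutes with direct and inverse images.
\end{proposition}
\begin{proof}
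Each $s^{-1}(J)$ is a face, and so is normal. Conversely, let $h$ be a homomorphism out of $TX$, and write $u\sim u'$ for $h(u)=h(u')$. Say that $k\in PX$ \emph{vanishes} when $[k,j]\sim1$ for all $j\in I$.

Suppose $u\sim1$ for a word $u$ with last letter $y=[k,i]$. Then $h(y)$ has a left inverse. Given $j\in I$, choose $n$ so that $I_n$ contains $j$ and all indices of $u$. The two rules named $(\mathrm D,i,j,n)$ give
\[
 y^6\sim y^3uy^3\sim\ell ur\sim\ell r\sim y^3[k,j]y^3.
\]
For $j=i$ this reads $y^6\sim y^7$, and cancellation on the left gives $y\sim1$. For arbitrary $j$ it then gives $[k,j]\sim1$. Thus $k$ vanishes and $y$ can be removed from $u$. By induction, a word lies in the kernel of $h$ exactly when all its labels vanish.

If $k$ vanishes, rules (B) give $[x,i]\sim[x+k,i]$ for all $x$ and $i$; for $k=0$ this is Lemma~\ref{lem:plus}(i). So $x$ vanishes exactly when $x+k$ does. By Lemma~\ref{lem:plus}(ii), every $x$ with $s(x)\le s(k)$ vanishes. If $x$ and $k$ both vanish, so does $x+k$, whose support is $s(x)\vee s(k)$. Hence the supports of the vanishing elements form an ideal $J$, and the kernel of $h$ is $s^{-1}(J)$.

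Since $s$ is surjective, $J\mapsto s^{-1}(J)$ is an order isomorphism. The normal closure of a subset corresponds to the ideal generated by its supports. This identifies the finitely generated normal submonoids, and shows that the normal closure of $Tf(N_S)$ is $N_{f_!S}$. Adjointness gives $(Tf)^{-1}(N_{S'})=N_{f^*S'}$.
\end{proof}

\begin{proposition}[Exactness]\label{prop:exact}
For $m:A\to X$ in $\M$, the homomorphism $Tm$ is injective with image $N_{\Img m}$. For a tight $e:X\to Q$, the homomorphism $Te$ is the cokernel of $N_{\Ker e}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:elements}(i), $m$ identifies the words over $A$ with the words over $X$ of support at most $\Img m$. Applying a rule in either direction preserves support. A rule whose sides have support at most $\Img m$ comes from a rule over $A$, because $Pm$ is injective and preserves the operations, and $m_!$ reflects order. This proves the first assertion.

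By Lemma~\ref{lem:elements}(iii), $Te$ is surjective, and it sends $N_K$ to $1$, where $K=\Ker e$. Let $h$ be any homomorphism sending $N_K$ to $1$, and choose $k\in PX$ with support $K$. If $ex=ey$, then rules (B) and Lemma~\ref{lem:plus} give
\[
 h[x,i]=h[x+k,i]=h[y+k,i]=h[y,i].
\]
This includes the case $y=0$. Hence $\bar h[ex,i]=h[x,i]$ defines a homomorphism on the free monoid of words over $Q$.

It remains to see that $\bar h$ respects the rules, for which it suffices that every rule over $Q$ be the image of a rule over $X$. For (A) and (B), lift the parameters arbitrarily. For (C), lift $x_1,\dots,x_5$ and apply $\omega$ to the lifts. For (D), lift the parameter $\bar k$ and all labels of the interior $\bar u$ as in Lemma~\ref{lem:elements}(iii), obtaining $k'$ and $u$. If $\bar u$ is nonempty, then $s(u)\ge K$, and so
\[
 s(u)=e^*e_!s(u)=e^*s(\bar u)\ge e^*s(\bar k)=s(k'),
\]
as the rule requires. Thus $h$ factors through $Te$, and it does so uniquely.
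\end{proof}

\subsection{Why every homomorphism comes from a morphism}\label{sec:full}

Rules (A) erase arbitrarily long powers in a single step. The next lemma says that nothing else can imitate them.

\begin{lemma}\label{lem:letters}
Let $i\in I\setminus\{a\}$, and let $\lambda,w,\rho$ be words over $Y$, with $w$ nonempty. Suppose that the words $\lambda w^\nu\rho$, for $\nu\in E_i$, all represent the same element of $TY$. Then $w$ is $[k,a][k,i]$ or $[k,i][k,a]$ for some $k\in PY\setminus\{0\}$.
\end{lemma}
\begin{proof}
Let $z$ be the common reduced word and put $c=|z|$. By Lemma~\ref{lem:reduced}, every rewriting sequence from any $\lambda w^\nu\rho$ has at most $c$ steps.

\emph{The word $w$ alternates.}
All powers of $w$ are reduced, since otherwise $\lambda w^\nu\rho$ would contain more than $c$ disjoint redexes for large $\nu$. Call a factor of length three a \emph{break} when its first and last letters differ. A step destroys at most nine breaks: at most six that contain a bracket, and at most three in an interior of type (C). Interiors of types (A) and (B) have no breaks, and those of type (D) are retained. Hence $\lambda w^\nu\rho$ has at most $10c$ breaks. By the proof of Lemma~\ref{lem:reduced}, it has at most $c$ repetitions. As $\nu$ is unbounded, powers of $w$ have neither breaks nor repetitions. Therefore $w=(yy')^d$ for two distinct letters $y,y'$ and some $d\ge1$.

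\emph{A long power is erased in one step.}
Fix a large $\nu\in E_i$ and a rewriting sequence from $\lambda w^\nu\rho$ to $z$. We follow a block of consecutive letters, initially $w^\nu$. If the opening bracket of a redex lies in the block, it is one of the last two letters of the block. Otherwise the same letter would recur two places later, and the redex, which contains that letter only once, would lie within the reduced block. Similarly, a closing bracket in the block is one of its first two letters. So at each step either the redex meets the block in at most two letters at one end, which we discard from the block, or the whole block lies in the interior of the redex.

The block keeps length at least $2d\nu-2c$, which exceeds both $c$ and $5$. It is therefore too long for an interior of type (B) or (C), and too long to survive in $z$. An interior of type (D) is retained, and the block with it. Hence at some step the block lies in an interior $([k,a][k,i'])^{\nu'}$ of type (A), with $\nu'\in E_{i'}$. In particular $\{y,y'\}=\{[k,a],[k,i']\}$.

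\emph{Comparing lengths.}
Each step lengthens the word by at most five letters, so
\[
 2d\nu-2c\le2\nu'\le2d\nu+|\lambda|+|\rho|+5c.
\]
Thus $|\nu'-d\nu|$ is bounded independently of $\nu$. Write $\nu=n!$. A factorial other than $\nu$ is at most $\nu/2$ or at least $(n+1)\nu$. For large $\nu$ we must therefore have $\nu'=\nu$ and $d=1$. Since the sets $E_i$ are disjoint, $i'=i$.
\end{proof}

\begin{proposition}[Fullness]\label{prop:full}
The functor $T$ sends null morphisms to trivial homomorphisms. It induces a bijection from the non-null morphisms $X\to Y$ to the nontrivial homomorphisms $TX\to TY$.
\end{proposition}
\begin{proof}
Since $s\circ Tf=f_!\circ s$, the homomorphism $Tf$ is trivial exactly when $f$ is null. Letters are reduced words, so $Tf$ determines $Pf$. By Proposition~\ref{prop:Pfull}, it then determines $f$ if $f$ is non-null.

Let $h:TX\to TY$ be nontrivial. Its kernel is $s^{-1}(J)$ for an ideal $J$, by Proposition~\ref{prop:normal}. If $s(k)\in J$, put $\eta k=0$. Otherwise the reduced word $w_i$ of $h[k,i]$ is nonempty for every $i$. For $i\ne a$, apply $h$ to the rules (A) with parameter $k$ and a fixed name $(\mathrm A,i,n)$. Lemma~\ref{lem:letters}, applied to the concatenation $w_aw_i$, shows that $w_a$ and $w_i$ are letters with the same label, whose indices are $a$ and $i$ in some order. Taking $i=b_1$ and $i=b_2$ shows that $w_a$ has index $a$. Let $\eta k$ be its label. In all cases,
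\[
 h[k,i]=[\eta k,i]\qquad(k\in PX,\ i\in I).
\]

Now let $k=\omega(x_1,\dots,x_5)$ with $\omega\in\{\gamma,\tau\}$. If $\eta k=0$, then every $\eta x_i$ is $0$, because $s(x_i)\le s(k)\in J$. If $\eta k\ne0$, apply $h$ to the rule named $p=(\mathrm C,\omega,0)$. In $TY$ we obtain
\[
 [\eta k,\ell_p]\,[\eta x_1,b_1]\cdots[\eta x_5,b_5]\,[\eta k,r_p]=[\eta k,a]^6.
\]
The right side is reduced, so the left side contains a redex, which can only be the entire word. In both cases $\eta k=\omega(\eta x_1,\dots,\eta x_5)$. By Proposition~\ref{prop:Pfull}, $\eta=Pf$ for a non-null $f$, and then $h=Tf$.
\end{proof}

\subsection{The embedding theorem}

Recall from \cite[Definition~3.1]{DJN} that a \emph{transfer functor} is a conservative functor preserving the two factorization classes, pullbacks of two embeddings and pushouts of two quotients. On $\Mon$ the classes are the surjective and the injective homomorphisms.

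\begin{theorem}[Embedding theorem]\label{thm:main}
Let $\F$ be a noetherian form on a small category $\C$, with fibres $\Lambda_X$. There is a transfer functor $T:\C\to\Mon$ with the following properties.
\begin{enumerate}
\item For all objects $X,Y$, it induces a bijection from the non-null morphisms $X\to Y$ to the nontrivial homomorphisms $TX\to TY$. It sends null morphisms to trivial homomorphisms.
\item There are order isomorphisms $S\mapsto N_S$ from $\Lambda_X$ onto the finitely generated normal submonoids of $TX$, commuting with direct and inverse images. The lattice of all normal submonoids of $TX$ is isomorphic to the ideal lattice of $\Lambda_X$, and each normal submonoid is a face.
\item It sends embeddings to normal monomorphisms and quotients to normal epimorphisms. For every $f$, the kernel of $Tf$ is $N_{\Ker f}$ and its set-theoretic image is $N_{\Img f}$.
\end{enumerate}
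If $\F$ is pointed, then $T$ is full and faithful.
\end{theorem}
\begin{proof}
Let $\M$ be the class of all embeddings, which is admissible by Lemma~\ref{lem:basic}. Assertions (i) and (ii) are Propositions~\ref{prop:full} and~\ref{prop:normal}. Quotients are tight by Proposition~\ref{prop:tight}, so (iii) follows from Proposition~\ref{prop:exact} and (N2).

If $Tf$ is invertible, then $\Ker f=\bot$ and $\Img f=\top$ by (iii), so $f$ is invertible. We have $N_S\cap N_{S'}=N_{S\wedge S'}$, and the normal closure of $N_S\cup N_{S'}$ is $N_{S\vee S'}$. By (iii) and Lemma~\ref{lem:basic}(iii), $T$ therefore preserves pullbacks of two embeddings and pushouts of two quotients. So it is a transfer functor. If $\F$ is pointed, each hom-set of $\C$ contains exactly one null morphism, and (i) gives the last assertion.
\end{proof}

By (iii), a composable pair $f,g$ satisfies $\Img f=\Ker g$ exactly when the elements sent to $1$ by $Tg$ are the values of $Tf$. Thus $T$ preserves and reflects exact sequences, understood in $\Mon$ in terms of elements. In particular, small Puppe-exact categories, semi-abelian categories and duals of semi-abelian categories all embed fully into $\Mon$ with the same exact sequences.

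\section{Consequences and scope}

\subsection{A characterization of pointed noetherian forms}

Call a full replete subcategory $\K$ of $\Mon$ \emph{noetherian} when it contains the trivial monoid and:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every normal submonoid of an object of $\K$ is a face;
\item every morphism of $\K$ is a normal epimorphism of $\Mon$ followed by a normal monomorphism of $\Mon$, with intermediate object in $\K$;
\item $\K$ is closed under pullbacks of two such monomorphisms and pushouts of two such epimorphisms.
\end{enumerate}
Condition (b) is the first isomorphism theorem. A \emph{subform} of an orean form is a family of bounded sublattices of its fibres that is closed under direct and inverse images.

\begin{corollary}\label{cor:characterization}
An orean form on a small category is a pointed noetherian form if and only if it is equivalent to a subform of the form of normal submonoids over a noetherian subcategory of $\Mon$.
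\end{corollary}
\begin{proof}
For necessity, take the essential image of the functor in Theorem~\ref{thm:main}, with the subform consisting of the $N_S$. Assertion (iii) there shows that its normal monomorphisms and normal epimorphisms come from embeddings and quotients, so (c) holds.

Conversely, let $\K$ be noetherian. If $m:A\to X$ is a normal monomorphism between its objects, then (a) identifies the normal submonoids of $A$ with those of $X$ contained in $A$, since a face of a face is a face. For a normal epimorphism, preimage identifies the normal submonoids of the codomain with those containing the kernel. Together with (b), these facts give (N1). Axiom (N2) follows from (b) and the universal properties of kernels and cokernels, and (N3) follows from (c). A subform has the same kernels and images, and so inherits all three axioms. The trivial monoid makes it pointed.
\end{proof}

The axioms are self-dual, although the conditions on $\K$ are not. It follows that the opposite of an essentially small noetherian category of monoids is equivalent to another one. In this sense the duality of \cite{MacLane,GJ} is realized within the category of monoids.

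\subsection{Topological and essentially algebraic categories}

For small categories, the next statement strengthens the fact that monoids are a universal target \cite[Theorem~3.22]{DJN}.

\begin{corollary}\label{cor:systems}
Let $(\E,\M)$ be a proper factorization system on a small category $\C$, induced by some noetherian form. There is a faithful transfer functor $T:\C\to\Mon$ that sends $\E$ to normal epimorphisms and $\M$ to normal monomorphisms, and for which the homomorphisms $Tf$ are exactly the nontrivial homomorphisms between the monoids $TX$.
\end{corollary}
\begin{proof}
Replace each fibre $\Lambda_X$ by $\Lambda_X\times\{0<1\}$, with transport acting as the identity on the second factor. Kernels become $(\Ker f,0)$ and images become $(\Img f,1)$. The new form is noetherian, has the same embeddings and quotients, and has no null morphisms. Apply Theorem~\ref{thm:main}.
\end{proof}

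Large categories are treated as in the abelian case. Any set of objects lies in a small full subcategory closed under chosen factorizations, pullbacks of two embeddings and pushouts of two quotients, and a noetherian form restricts to such a subcategory. Alternatively, one may pass to a larger universe. In either way, Theorem~\ref{thm:main} and Corollary~\ref{cor:systems} apply to all the examples of \cite{DJN}, including topological spaces, measurable spaces and small categories.

\subsection{Grandis's homological categories}

A pointed category with kernels and cokernels is \emph{homological} in the sense of Grandis \cite{Grandis1992,Grandis2013} when two conditions hold. First, normal monomorphisms and normal epimorphisms are each closed under composition. Second, if $m$ is a normal monomorphism and $e$ is a normal epimorphism whose kernel factors through $m$, then $em$ is a normal epimorphism followed by a normal monomorphism. Examples include pointed sets, Banach spaces, and bounded lattices with Galois connections. Normal subobjects give an orean form on such a category. It need not be noetherian, but our construction still applies.

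\begin{theorem}\label{thm:homological}
Let $\C$ be a small pointed homological category in the sense of Grandis. There is a full and faithful functor $T:\C\to\Mon$ that preserves all kernels and cokernels, and identifies the normal subobjects of each $X$ with the finitely generated normal submonoids of $TX$.
\end{theorem}
\begin{proof}
Use the form of normal subobjects, whose null morphisms are the zero morphisms. The normal monomorphisms form an admissible class, because they compose. Dually, for a normal epimorphism $e:X\to Q$ with kernel $K$, the map $e^*$ is an order isomorphism onto the clusters above $K$. This gives Definition~\ref{def:tight}(i).

Let $m:A\to X$ represent a cluster $U\ge K$, and write $em=m'e'$ with $e':A\to A'$ a normal epimorphism and $m'$ a normal monomorphism. In $\Z$, the isomorphisms $m$ and $m'$ identify $e:(X,U)\to(Q,e_!U)$ with $e':(A,\top)\to(A',\top)$, and $K$ with $m^*K=\Ker e'$. By Lemma~\ref{lem:top}, Definition~\ref{def:tight}(ii) now says that $e'$ is the cokernel of its kernel. So $e$ is tight.

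Propositions~\ref{prop:normal} and~\ref{prop:full} give the normal subobjects, fullness and faithfulness. For any $f$, the kernel of $Tf$ is $N_{\Ker f}$ and the normal closure of its image is $N_{\Img f}$. Proposition~\ref{prop:exact} therefore shows that $T$ preserves the kernel and the cokernel of $f$.
\end{proof}

\subsection{The choice of target}

Groups cannot replace monoids in Theorem~\ref{thm:main}. Their lattices of normal subgroups are modular, whereas the noetherian form of equivalence relations on finite pointed sets \cite{JN} has nonmodular finite fibres. Commutative monoids fail for a different reason.

\begin{counterexample}
Let $G$ be the Klein four-group. Let $\C$ consist of a zero object and one object $X$ with endomorphism monoid $G\cup\{0\}$. Every morphism is zero or invertible, so $\C$ is Puppe-exact. A full and faithful functor to commutative monoids would make $G\cup\{0\}$ a semiring, under pointwise addition. The sum of all elements of $G$ is fixed by multiplication by $G$, and hence is $0$. So $1$ has an additive inverse, and the semiring is a finite field. This is impossible, since $G$ is not cyclic.
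\end{counterexample}

The analogy with the Freyd--Mitchell theorem has limits. The form of normal submonoids is not noetherian on the whole of $\Mon$, and we do not assert that $T$ preserves products. Smallness is also used in an essential way, in the choice of the set $V$.

\begin{question}
Which noetherian forms on large categories admit a functor as in Theorem~\ref{thm:main}, without enlargement of the universe?
\end{question}

\end{document}
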